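# On the quasi-Hopf algebra structure of general renormalization schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every renormalization scheme defines a braided quasi-Hopf algebra whose antipode gives the counterterms. This proves an amended form of a conjecture of Kreimer, whose literal form is false. In dimensional regularization we then find all continuous schemes, depending on the loop number, for which the associator is trivial. They are rational, trigonometric or elliptic.

## 1 Introduction

Kreimer [1] described the forest formula by a coproduct on parenthesized words which contains the renormalization map $R$. His main result is that, up to finite terms, this gives a Hopf algebra with the counterterm as antipode, provided that

$$R\Big[\prod_iR[X_i]\prod_jY_j\Big]=R\Big[\prod_iX_i\prod_jY_j\Big].\tag{1}$$

For general schemes he conjectured a braided quasi-Hopf algebra.

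Krajewski and Wulkenhaar [2] also needed a condition on $R$. Connes and Kreimer [3] took $R$ out of the coproduct. The counterterm then becomes a twisted antipode, and it is a Birkhoff factor when $R$ satisfies the Rota–Baxter identity [4, 5, 6], or its version for families of maps [7]. Factorizations without this identity were obtained in [8, 9], but they do not make the counterterm an antipode. We know of no earlier answer to the conjecture.

Two changes to the conjecture are unavoidable. First, Kreimer's $(id\otimes\bar e)\Delta$ sends both $X$ and $R[X]$ to $R[X]$. A unit constraint would make this map a conjugation, hence injective. So the coproduct must be corrected. Second, conjugation is trivial in a commutative algebra. There an associator forces coassociativity, as is also noted in [10], and a braiding forces cocommutativity, which fails even for $R=id$. So the algebra must be enlarged.

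We correct the coproduct by finite renormalizations. For a single letter this reads

$$\Delta[(x)]=R[(x)]\otimes e+e\otimes(x)+\big((x)-R[(x)]\big)\otimes e,$$

where the last term is the one discarded in [1]. We enlarge the algebra by the group of Feynman rules. The results are as follows.

- For every $R$, with no condition at all, we obtain a braided quasi-Hopf algebra. Its axioms hold exactly, its antipode gives the counterterms, and its associator is an explicit finite renormalization (Theorem 1).
- It is a Hopf algebra if and only if a Rota–Baxter identity holds. We then call the scheme *proper* (Theorem 2).
- In dimensional regularization, the nontrivial continuous proper schemes which depend only on the loop number form five explicit families (Theorem 3).

Minimal subtraction is a degenerate member of these families. The simplest other member subtracts the higher poles minimally and replaces $1/\epsilon$ by $1/\epsilon+\mu/n$ at $n$ loops.

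Several of our tools are known. The pairs $(R[a],R[a]-a)$ come from factorization theory [11], and for Rota–Baxter maps our product $\circ$ is the descendent group law of [12]. Associators arising from coset representatives, and their twists, appear in [13, 14]. The elliptic functions in Theorem 3 also occur in Polishchuk's classification of scalar solutions of the associative Yang–Baxter equation [15]. He starts from a meromorphic function of two variables, whereas we start from an arbitrary sequence of continuous operators. That spaces of functions with small products lead to curves of genus at most one is the theme of [16].

We first recall the forest formula and then construct the quasi-Hopf algebra. Next we determine the proper schemes. A toy model, the case of Feynman graphs and some remarks end the paper.

## 2 Feynman Rules and the Forest Formula

Fix an alphabet whose letters have positive loop numbers, with at least one letter of loop number one. Let $T$ be the set of irreducible parenthesized words, that is, of rooted trees decorated by letters. The length $|X|$ is the number of letters in $X$. The polynomial algebra $\mathcal H=\mathbb C[T]$, with unit $e$, is a Hopf algebra [3] with antipode $S_{\mathcal H}$ and coproduct

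$$X\mapsto X\otimes e+e\otimes X+\sum_U U\otimes X/U\qquad(X\in T).\tag{2}$$

Here $U$ runs over the nonempty products of disjoint proper irreducible subwords of $X$. Sweedler's notation for words refers to (2).

Amplitudes lie in a nonzero commutative unital $\mathbb C$-algebra $V$. The finite ones form a subalgebra $V_+$, not necessarily unital. A *scheme* is a family of linear maps $R_X:V\to V$, $X\in T$, with $R_X[a]-a\in V_+$. This restricts nothing, since $V_+=V$ is allowed.

The Feynman rules are the characters $\mathcal H\to V$. They are given by arbitrary values on $T$ and form a group $G$ under convolution. Those which map $T$ into $V_+$ form the subgroup $G_+$ of finite renormalizations. For $\phi\in G$ the forest formula defines the counterterm $Z_\phi\in G$ and the renormalized rule $\phi_+$:

$$Z_\phi(X)=-R_X\Big[\phi(X)+\sum_UZ_\phi(U)\phi(X/U)\Big],\qquad\phi_+=Z_\phi\,\phi .$$

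Put

$$M_X=\{(R_X[a],R_X[a]-a):a\in V\}=\{(b,f)\in V\times V:b=R_X[b-f]\}.$$

Let $M\subset G\times G_+$ consist of the pairs $(p,q)$ with $(p(X),q(X))\in M_X$ for all $X\in T$. The forest formula says that $(Z_\phi,\phi_+)\in M$.

**Lemma 1.** *For $g,h\in G$ there is exactly one $(p,q)\in M$ with $ph=gq$.*

*Proof.* On $X\in T$ the equation prescribes $p(X)-q(X)$ in terms of $g$, $h$ and the values of $p,q$ on shorter words. Exactly one element of $M_X$ has a given difference. ∎

Write $(p_g,q_g)$ for the pair in $M$ with $p_g=gq_g$. In particular $p_1=q_1=1$. Define

$$g\circ h=p_g\,h\,q_g^{-1},\qquad\omega(g,h)=q_h^{-1}q_g^{-1}q_{g\circ h}\in G_+ .$$

Then $1\circ g=g\circ1=g$. Since $p_gp_h(q_gq_h)^{-1}=g\circ h$, we find, with $\omega=\omega(g,h)$,

$$(p_{g\circ h},q_{g\circ h})=(p_gp_h\omega,\;q_gq_h\omega),\qquad(g\circ h)\circ k=g\circ(h\circ\omega k\omega^{-1}).\tag{3}$$

Finally put $\phi^\vee=Z_\phi\phi_+^{-1}=\phi_+\phi^{-1}\phi_+^{-1}$. By Lemma 1, $\phi\mapsto\phi^\vee$ is a bijection of $G$ with inverse $g\mapsto p_g^{-1}q_g$, and

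$$(p_{\phi^\vee},q_{\phi^\vee})=(Z_\phi,\phi_+),\qquad g\circ h=1\iff g=h^\vee.\tag{4}$$

## 3 The Quasi-Hopf Algebra

For $k,g\in G^n$ let $k\delta_g=\delta_{kgk^{-1}}k$ denote an arrow from $g$ to $kgk^{-1}$. The product $k\delta_g\cdot l\delta_h$ is $kl\delta_h$ if $g=lhl^{-1}$, and zero otherwise. Let $\mathcal D_n$ be the algebra of formal $V$-linear combinations of arrows in which only finitely many arrows start or end at any given point.

Our algebra is $\mathcal D=\mathcal D_1$, and $\mathcal D_n$ serves as its completed $n$-th tensor power. The arrows with $k\in G_+^n$ give subalgebras $\mathcal D_n^+$.

The algebra $\mathcal D$ contains the group elements $k=\sum_gk\delta_g$. It also contains every function $f:G\to V$, as $\sum_gf(g)\delta_g$. A word $X$ is the function $g\mapsto g(X)$, so that $\mathcal H\subset\mathcal D$. We need two more functions:

$$\hat R[X]:g\mapsto p_g(X),\qquad\hat Q[X]:g\mapsto q_g(X).$$

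On a single letter they are $R[X]$ and $R[X]-X$.

We use the definitions of [17] and [18, Ch. XV]. In particular, an antipode is an anti-automorphism $S$ together with elements $\alpha,\beta$ such that

$$\begin{gathered}\sum S[d']\alpha d''=\bar e[d]\alpha,\qquad\sum d'\beta S[d'']=\bar e[d]\beta,\\ \sum\Phi^1\beta S[\Phi^2]\alpha\Phi^3=1=\sum S[\bar\Phi^1]\alpha\bar\Phi^2\beta S[\bar\Phi^3].\end{gathered}\tag{5}$$

Here $\Delta[d]=\sum d'\otimes d''$, $\Phi$ is the associator and $\bar\Phi=\Phi^{-1}$. The sums are taken arrow by arrow.

**Theorem 1.** *For every scheme, $\mathcal D$ is a braided quasi-Hopf algebra with the following properties.*

*(a) The coproduct of a word is*

$$\Delta[X]=\sum\hat R[X']\,\hat Q[S_{\mathcal H}X''']\otimes X''.\tag{6}$$

*(b) The associator and the $\mathcal R$-matrix are*

$$\Phi=\sum_{g,h}\delta_g\otimes\delta_h\otimes\omega(g,h),\qquad\mathcal R=\sum_{g,h}q^{-1}_{p_ghp_g^{-1}}\delta_g\otimes p_g\delta_h .$$

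*(c) The antipode gives the counterterm and the renormalized amplitude:*

$$S[\hat R[X]](\phi)=Z_\phi(X),\qquad S[\hat Q[X]](\phi)=\phi_+(X).$$

*(d) $\mathcal D^+$ is a quasi-Hopf subalgebra. Any two schemes are related by a twist in $\mathcal D_2^+$.*

*Proof.* We start from the quantum double of $G$:

$$\Delta_0[k\delta_g]=\sum_{ab=g}k\delta_a\otimes k\delta_b,\quad\bar e[k\delta_g]=\delta_{g,1},\quad S_0[k\delta_g]=\delta_{g^{-1}}k^{-1},\quad\mathcal R_0=\sum_g\delta_g\otimes g .$$

Applied termwise in any slot, $\Delta_0$ and $\bar e$ are algebra maps between the $\mathcal D_n$. They are coassociative and counital, and $S_0$ is an anti-automorphism. The element $\mathcal R_0$ commutes with $k\otimes k$ and moves $(a,b)$ to $(a,aba^{-1})$, so it conjugates $\Delta_0$ into $\Delta_0^{op}$. The identities $(\Delta_0\otimes id)\mathcal R_0=\mathcal R_{0,13}\mathcal R_{0,23}$ and $(id\otimes\Delta_0)\mathcal R_0=\mathcal R_{0,13}\mathcal R_{0,12}$ are immediate.

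Drinfeld's twisting theorem [17], [18, XV.3] states that, for invertible $F$ with $(\bar e\otimes id)F=(id\otimes\bar e)F=1$, the data

$$\Delta=F\Delta_0F^{-1},\quad\Phi=F_{23}\,(id\otimes\Delta_0)[F]\,(\Delta_0\otimes id)[F^{-1}]\,F_{12}^{-1},\quad\mathcal R=F_{21}\mathcal R_0F^{-1}$$

form a braided quasi-bialgebra. Its proof uses only the algebra maps and identities just listed, so it applies to the $\mathcal D_n$. We take

$$F=\sum_g\delta_g\otimes q_g^{-1},\qquad\text{so that}\qquad\Delta[k\delta_g]=\sum_{a\circ b=g}k\delta_a\otimes q_{kak^{-1}}^{-1}kq_a\delta_b .\tag{7}$$

On functions this gives $\Delta[f](g,h)=f(g\circ h)$, which is (a).

Starting at the point $(g,h,k)$, the four factors of $\Phi$ act, from right to left, by

$$(1,q_g,1),\quad(1,1,q_{g\circ h}),\quad(1,q_g^{-1},q_g^{-1}),\quad(1,1,q_h^{-1}).$$

Their product is $(1,1,\omega(g,h))$. Starting at $(g,h)$, the element $\mathcal R_0F^{-1}$ acts by $(1,p_g)$, and $F_{21}$ supplies the other factor of $\mathcal R$. This proves (b).

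Next we verify (5) for $S_0$ and

$$\alpha=\sum_g\delta_{g^{-1}}q_g=\sum_\phi\phi_+\delta_\phi,\qquad\beta=\sum_g\delta_gq_g=\sum_\phi\phi_+\delta_{\phi^{-1}} .$$

The second expressions follow from (4). In each sum exactly one arrow starts and one ends at every point, so $\alpha$ and $\beta$ are invertible in $\mathcal D^+$.

For $d=k\delta_g$, the term $(a,b)$ of (7) contributes to the first two sums in (5)

$$\delta_{a^{-1}}q_a\delta_b\qquad\text{and}\qquad k\,\delta_aq_a\delta_{b^{-1}}q_a^{-1}k^{-1}q_{kak^{-1}} .$$

Both vanish unless $a\circ b=1$. In that case they equal $\delta_{a^{-1}}q_a$ and $\delta_{kak^{-1}}q_{kak^{-1}}$. Each $a$ has exactly one such $b$, so the sums are $\bar e[d]\alpha$ and $\bar e[d]\beta$. A general $d$ has only finitely many arrows at $1$, so this covers all $d$.

The last two sums in (5) are

$$\sum_{g,h}\delta_gq_g\delta_{h^{-1}}q_h\omega(g,h),\qquad\sum_{g,h}\delta_{g^{-1}}q_g\delta_hq_h\omega(g,h).$$

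Again only $g\circ h=1$ contributes, and then $q_gq_h\omega(g,h)=1$. Both sums are $1$.

It follows that (5) also holds for $S=\alpha^{-1}S_0[\,\cdot\,]\alpha$, with $(1,\beta\alpha)$ in place of $(\alpha,\beta)$. This is our antipode. On functions,

$$S[f](\phi)=S_0[f](\phi_+\phi\phi_+^{-1})=f(\phi^\vee),$$

and (4) gives (c). Since $F$, $\Phi$, $\alpha$ and $\beta$ involve only $G_+$, we have (d). ∎

**Comparison with [1].** Applying $m(S\otimes id)$ to the terms of (6) with $X'''=e$ gives $\phi_+(X)$, as it does there. For $X\in T$ the remaining terms cancel this finite quantity.

Now let $R_X=R$ satisfy (1) on $V$. Then $\ker R$ is an ideal containing all $R[a]-a$, and we may take $V_+=\ker R$. From $p_g=gq_g$ we get

$$p_g(X)=R\Big[g(X)+\sum_Ug(U)q_g(X/U)\Big]=R[g(X)].$$

So $\hat R[X]=R[X]$, and the terms with $X'''=e$ are Kreimer's coproduct. Modulo $\ker R$ the other terms vanish and $\omega=1$. This recovers his theorem.

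**Uniqueness of the correction.** Consider any product $g\circ h=p'_gh{q'_g}^{-1}$ with $g\circ1=g$. Suppose a bijection $\phi\mapsto\phi'$ satisfies $\phi'\circ\phi=1$ and $p'_{\phi'}=Z_\phi$, as (c) demands. Then $q'_{\phi'}=\phi_+$, so all pairs $(p'_g,q'_g)$ lie in $M$. By Lemma 1 they are our pairs.

We now decide when the associator is needed.

**Theorem 2.** *The following are equivalent.*

1. *$\Delta$ is coassociative.*
2. *$\Phi=1$.*
3. *$M$ is a subgroup of $G\times G$.*
4. *Whenever $Y$ is a proper irreducible subword of $X\in T$ and $W=X/Y$,*

$$R_Y[a]R_W[b]=R_X\big[R_Y[a]b+aR_W[b]-ab\big]\qquad(a,b\in V).\tag{8}$$

*Proof.* By (3) and Lemma 1, $\Phi=1$ if and only if $M$ is closed under products. Inverses then exist by (4). So 2 and 3 are equivalent.

Identity (8) says that $M_YM_W\subset M_X$ in the algebra $V\times V$. If it holds, removing subwords one at a time gives $M_{U_1}\cdots M_{U_r}M_{X/U}\subset M_X$ for $U=U_1\cdots U_r$. By (2), $M$ is closed under products. Conversely, take elements of $M$ which vanish on $T\setminus\{Y\}$ and on $T\setminus\{W\}$, with arbitrary values $m\in M_Y$ and $m'\in M_W$. The value of their product on $X$ is a positive integer multiple of $mm'$. So 3 and 4 are equivalent.

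Clearly 2 implies 1. If 1 holds, then $\omega(g,h)$ is central by (3). It remains to show that $G$ has trivial centre. Let $c\ne1$, and let $Y\in T$ have minimal length $n$ subject to $c(Y)\neq0$. Let $x$ be a letter of $Y$, and put

$$W=((x)\cdots(x)x),\qquad X=(Y(x)\cdots(x)x),$$

each with $n$ displayed factors $(x)$. Let $h\in G$ be $1$ on $W$ and $0$ on the rest of $T$. The proper irreducible subwords of $X$ have length at most $n$, and those of length $n$ are copies of $Y$. Hence $(ch)(X)-(hc)(X)$ is a positive integer multiple of $c(Y)$, and $c$ is not central. ∎

## 4 Proper Schemes in Dimensional Regularization

Let $V=\mathbb C((\epsilon))$ and $V_+=\mathbb C[[\epsilon]]$. We assume that $R_X=R_n$ depends only on the loop number $n$ of $X$, and that each $R_n$ is $\epsilon$-adically continuous. By Theorem 2 the scheme is proper if and only if

$$M_nM_m\subset M_{n+m}\qquad(n,m\ge1).\tag{9}$$

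Products of subspaces mean their linear spans. A *rescaling* $R_n[a]\to s^nR_n[s^{-n}a]$ replaces $M_n$ by $s^nM_n$ and preserves (9). The passage from MS to $\overline{\rm MS}$ is of this kind.

### 4.1 The five families

Let $z=\epsilon+O(\epsilon^2)$ be a power series. For $\psi=1/z+O(1)$, let $\pi[\psi]$ be the projector along $V_+$ onto the span of $\psi$ and its $z$-derivatives. We write $\{\cdot\}$ for the fractional part and use two kinds of sequences.

- Let $0\le\theta<1$, and let $w\in\mathbb C\cup\{\infty\}$ not be a root of unity. If $n\theta\in\mathbb Z$, put $c_n=1/(1-w^{n/d})$, where $d$ is the denominator of $\theta$. Otherwise put $c_n=0$.
- Let $\mu\in\mathbb C$ and let $d$ be a positive integer. Put $\mu_n=\mu/n$ if $d\mid n$, and $\mu_n=0$ otherwise.

**Theorem 3.** *A scheme as above is proper if and only if either $R_n=id$ for all $n$, or it is a rescaling by some $s\in V_+\setminus\{0\}$ of one of the following, for some $z$.*

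**(I)** $R_n=\pi\Big[\dfrac{\sigma(z+n\tau)}{\sigma(z)\sigma(n\tau)}\Big]$, *where $\sigma$ is the Weierstrass function of a lattice $\Lambda$, and $\tau$ has infinite order in $\mathbb C/\Lambda$.*

**(II)** $R_n=\pi\Big[\dfrac{\kappa\,e^{\{n\theta\}\kappa z}}{e^{\kappa z}-1}+\kappa c_n\Big]$, *where $\kappa\in\mathbb C\setminus\{0\}$.*

**(III)** $R_n=\pi[1/z+\mu_n]$.

**(IV)** $R_n[z^j]$ *is $z^j$ for $j<n\theta$, $c_nz^j$ for $j=n\theta$, and $0$ for $j>n\theta$.*

**(V)** $R_n[z^j]$ *is $z^j$ for $j\le0$, $\mu_n$ for $j=1$, and $0$ for $j\ge2$.*

We first check that these schemes are proper. Write $B_n$ for the image of $R_n$. In (I)–(III) we have $M_n=B_n\times V_+$, so (9) means $B_nB_m\subset B_{n+m}$.

*Family (I).* Let $E_\tau$ be the space of meromorphic functions $f$, with poles only on $\Lambda$, for which $f\sigma(z)/\sigma(z+\tau)$ is elliptic. Translation by $\lambda\in\Lambda$ multiplies them by $e^{\eta(\lambda)\tau}$, where $\eta$ is the quasi-period map. So $E_\tau$ is stable under differentiation, and $E_\tau E_{\tau'}\subset E_{\tau+\tau'}$. Recall that an elliptic function with at most one simple pole is constant. For $\tau\notin\Lambda$ this gives $E_\tau\cap V_+=0$, whence $B_n=E_{n\tau}$. For $\tau\in\Lambda$ it shows that no element of $E_\tau$ has a simple pole.

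*Family (II).* Put $u=\kappa/(e^{\kappa z}-1)$. Then $ue^{\kappa z}=u+\kappa$ and $du/dz=-u(u+\kappa)$. Hence

$$B_n=\begin{cases}e^{\{n\theta\}\kappa z}\,u\,\mathbb C[u],&n\theta\notin\mathbb Z,\\ \{f\in\mathbb C[u]:f(-\kappa)=w^{n/d}f(0)\},&n\theta\in\mathbb Z.\end{cases}\tag{10}$$

For $w=\infty$ the condition means $f(0)=0$. The inclusions $B_nB_m\subset B_{n+m}$ can now be read off, using $u^2e^{\kappa z}=u(u+\kappa)$ when $\{n\theta\}+\{m\theta\}\ge1$.

*Families (III) and (V).* Here (9) reduces to $\mu_n\mu_m=(\mu_n+\mu_m)\mu_{n+m}$, which holds.

*Family (IV).* The space $M_n$ is the closed span of $(z^j,0)$ for $j<n\theta$, of $(0,z^j)$ for $j>n\theta$, and of $z^j(c_n,c_n-1)$ for $j=n\theta$. Since $(c_n:c_n-1)=(1:w^{n/d})$, (9) holds.

### 4.2 Two lemmas

**Lemma 2.** *Suppose a proper scheme has $B_n\subset\mathbb C[u]$ for all $n$, where $u=1/\epsilon+O(1)$. Then it is of type (III) or (V), or of type (II) or (IV) with $\theta=0$.*

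*Proof.* Let $A=\mathbb C[u]\times V_+$. The map $(b,f)\mapsto b-f$ from $A$ to $V$ has kernel $\mathbb C1$ and is bijective on $M_n$. So $A=M_n\oplus\mathbb C1$.

We claim that all $M_n$ contain a common ideal $J$ of codimension two. If they are all equal, then $M_1$ is a maximal ideal and we take $J=M_1^2$. Otherwise let $k$ be minimal with $M_k\neq M_1$, and put $J=M_1\cap M_k$. As $M_1^2=M_1M_{k-1}\subset M_k$, we have $J\subset JA\subset M_k$. If $M_k$ were an ideal, it would be prime and would contain $M_1$. Hence $JA=J$. For $n>k$, induction gives

$$M_n\supset M_{n-1}M_1+M_{n-k}M_k\supset J(M_1+M_k)=J.$$

This proves the claim.

After adding a constant to $u$, the ideal $J$ is one of

$$u(u+\kappa)\mathbb C[u]\times V_+,\quad u\mathbb C[u]\times\epsilon V_+,\quad u^2\mathbb C[u]\times V_+,\quad\mathbb C[u]\times\epsilon^2V_+,$$

with $\kappa\ne0$. Each $M_n/J$ is a line not containing $1$.

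In the first two cases $A/J=\mathbb C\times\mathbb C$. By (9) the lines are $(1:w^n)$, so $w$ is not a root of unity. This gives (II) with $z=\kappa^{-1}\log(1+\kappa/u)$, and (IV) with $z=1/u$.

In the last two cases $A/J=\mathbb C[y]/(y^2)$, with $y=u$ or $y=1/u$. The lines are spanned by $y+\rho_n$, and (9) reads $\rho_n\rho_m=(\rho_n+\rho_m)\rho_{n+m}$. Either all $\rho_n$ vanish, or there is a least $d$ with $\rho_d\neq0$. In the latter case the relation excludes $\rho_n+\rho_d=0$, so it determines $\rho_{n+d}$ from $\rho_n$. Thus $\rho_n$ is a sequence $\mu_n$. With $z=1/u$ we get (III), and (V) after a change of sign of $\mu$. ∎

**Lemma 3.** *Let $0<\nu\le1$. Let $D_n$ be monic polynomials with $D_nD_m\mid D_{n+m}$ and $|\deg D_n-n\nu|\le1$. Altogether the $D_n$ have at most two distinct roots $a$, and only one if $\nu<1$. There are numbers $\nu_a>0$ with sum $\nu$ such that the multiplicity $m_a(n)$ of $a$ in $D_n$ is at most $n\nu_a$.*

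*Proof.* For each root $a$ the sequence $m_a(n)$ is superadditive. Hence $\nu_a=\lim m_a(n)/n=\sup m_a(n)/n$ exists and is positive. The limit formula, applied to finite sets of roots, gives $\sum\nu_a\le\nu$. The supremum formula gives $\sum\nu_a\geq\nu$. Therefore

$$\sum_a\{n\nu_a\}\le\sum_a(n\nu_a-m_a(n))\le1 .$$

Take $k\ge2$ distinct roots. Their $\nu_a$ lie in $(0,1)$. By Dirichlet's approximation theorem we can choose $n\geq1$ with all $(n+1)\nu_a$ arbitrarily close to integers. Then $\{n\nu_a\}$ is arbitrarily close to $1-\nu_a$, so $k-\nu\le1$. This forces $k=2$ and $\nu=1$. ∎

### 4.3 Completeness of the list

The *order* of a nonzero Laurent series is its lowest exponent. Call a subspace of $V$ *bounded* if its orders are bounded above. We use three facts. The first follows by cancelling leading terms, and the others follow from it.

- For bounded spaces $B\subset B'$, the dimension of $B'/B$ is the number of orders which occur in $B'$ but not in $B$.
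- If $u$ has order $-1$, a nonzero bounded $\mathbb C[u]$-module is $t\,\mathbb C[u]$, with $t$ of maximal order. If it contains $1$, we may take $t=1/D(u)$ with $D$ a monic polynomial.
- Let $1\in L$, and let the orders of $L$ be exactly the integers $\le0$. If $L$ is a ring, then $L=\mathbb C[u]$ for some $u=1/\epsilon+O(1)$. Otherwise $L^2$ contains an element of positive order. If all $L^n$ are bounded, the chain $L\subset L^2\subset\cdots$ is then strictly increasing.

Now take any proper scheme. Let $K_n$ be the kernel of $R_n$, and let $P_n$ and $I_n$ be the image and kernel of $id-R_n$. The two projections of $M_n$ are $B_n$ and $P_n$. Its intersections with the two axes are $I_n$ and $K_n$. So (9) gives

$$B_nB_m\subset B_{n+m},\quad P_nP_m\subset P_{n+m},\quad I_nB_m\subset I_{n+m},\quad K_nP_m\subset K_{n+m}.$$

**Step 1: the identity scheme.** Suppose some $R_n$ vanishes on no $\epsilon^kV_+$. By continuity there are $(b_k,f_k)\in M_n$ tending to $0$, with $b_k\neq0$. For any $a\in V$, the space $M_1$ contains a pair $(a/b_k+f'_k,f'_k)$ with $f'_k\in V_+$. The products tend to $(a,0)$, and $M_{n+1}$ is closed. Hence $R_{n+1}=id$. Then $P_1^{n+1}=0$, so $I_1=V$, and all $R_m=id$. We exclude this case from now on.

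**Step 2: the slope.** The space $B_n\cap V_+=R_n[V_+]$ is now finite-dimensional, so $B_n$ is bounded. Also $P_n\supset K_n\ne0$. Moreover $I_1\neq0$, because $id-R_1$ maps the infinite-dimensional space $B_1$ into $B_1\cap V_+$.

Let $r_n$ be the largest order in $B_n$, and $l_n$ the smallest order in $P_n$. Choose $b\in B_n$ of order $r_n$, $f\in P_m$ of order $l_m$, a nonzero $i\in I_1$, and $k$ with $\epsilon^kV_+\subset K_1$. For all $j\geq 1$,

$$i\,b^{jm}\in I_{1+jmn},\qquad\epsilon^kf^{jn}V_+\subset K_{1+jmn}.$$

Since $I_{1+jmn}\cap K_{1+jmn}=0$, letting $j$ grow gives $r_n/n\le l_m/m$.

For $j<l_n$ the element $R_n[\epsilon^j]\in B_n$ has order $j$. With $\gamma=\inf l_m/m\ge0$ we conclude that

$$l_n-1\le r_n\le n\gamma\le l_n,\tag{11}$$

and that $B_n$ has all orders $\le r_n$.

If $r_n=l_n-1$, then $V=B_n\oplus\epsilon^{l_n}V_+$, and $R_n$ is the corresponding projector onto $B_n$. This happens, with $r_n=\lfloor n\gamma\rfloor$, whenever $n\gamma\notin\mathbb Z$.

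We rescale by $\epsilon^{-\lfloor\gamma\rfloor}$. By (11) this keeps $P_n\subset V_+$, and it achieves $0\le\gamma<1$. All later rescalings are by units of $V_+$.

**Step 3: the case $0<\gamma<1$.** Here $r_1=0$, $I_1=B_1$ and $K_1=\epsilon V_+$. Rescale so that $1\in B_1$. If $B_1$ were not a ring, the chain $B_1^n\subset B_n$ would give $r_n\ge n-1$ for all $n$, contradicting (11). So $B_1=\mathbb C[u]$.

The module $B_1B_n$ contains $1$ and lies between $B_n$ and $B_{n+1}$. It therefore equals $D_n^{-1}\mathbb C[u]$, where the $D_n$ satisfy Lemma 3 with $\nu=\gamma$. Move their single root to $0$ and put $z=1/u$. Then $B_n\subset z^{\lfloor n\gamma\rfloor}\mathbb C[u]$. For $n\gamma\notin\mathbb Z$ both sides have the same orders, so $R_n$ is as in (IV) with $\theta=\gamma$.

For $n\gamma=j\in\mathbb Z$ we have

$$I_n\supset I_1B_{n-1}=z^{j-1}\mathbb C[u],\qquad K_n\supset K_1P_{n-1}=z^{j+1}V_+ .$$

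Also $R_n[z^j]\in z^j\mathbb C[u]\cap z^jV_+$, so $R_n[z^j]=c_nz^j$ for some number $c_n$. Let $d$ be the denominator of $\gamma$. Taking powers of $z^{d\gamma}(c_d,c_d-1)\in M_d$ gives $(c_n:c_n-1)=(1:w^{n/d})$. In particular $w$ is not a root of unity. This is (IV).

**Step 4: the case $\gamma=0$, $r_1=0$.** Rescale so that $1\in B_1$. Then $B_1\subset B_1^n\subset B_n$, and $r_n\le0$ makes these spaces equal. So all $B_n$ equal one ring $\mathbb C[u]$, and Lemma 2 applies.

By (11), what remains is $\gamma=0$, $r_1=-1$, $l_1=0$. Then $K_n\supset K_1^n=V_+$, so every $R_n$ is a projector along $V_+$, and $r_n=-1$. Choose $t=1/\epsilon+O(1)$ in $B_1$ and put $L=t^{-1}B_1$.

**Step 5: $L$ is a ring.** Write $L=\mathbb C[u]$. The module $t^{-n}\mathbb C[u]B_n$ contains $1$ and lies between $t^{-n}B_n$ and $t^{-n-1}B_{n+1}$. So it equals $D_n^{-1}\mathbb C[u]$ with $n-1\le\deg D_n\le n$, and Lemma 3 applies with $\nu=1$.

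If there is one root, move it to $0$. Then $B_n\subset(t/u)^n\mathbb C[u]$, and Lemma 2 applies after rescaling.

If there are two, move them to $0$ and $-\kappa$, with weights $1-\theta$ and $\theta$. Put $z=\kappa^{-1}\log(1+\kappa/u)$. We have

$$B_n\subset t^n\,u^{-\lfloor n-n\theta\rfloor}(u+\kappa)^{-\lfloor n\theta\rfloor}\mathbb C[u].$$

Rescale by $ue^{\theta\kappa z}/t$. For $n\theta\notin\mathbb Z$ the right side becomes the first space in (10), and comparison of orders gives equality. For $n\theta\in\mathbb Z$ we get

$$u(u+\kappa)\mathbb C[u]=B_1B_{n-1}\subset B_n\subset\mathbb C[u].$$

So $B_n$ is given by a line of values $(f(0):f(-\kappa))\ne(1:1)$. Taking powers shows that this line is $(1:w^{n/d})$. This is (II).

**Step 6: $L$ is not a ring.** The chain $L^n$ is strictly increasing, and $L$ has codimension $n-1$ in $t^{-n}B_n\supset L^n$. Hence $B_n=B_1^n$ and $\dim L^{n+1}/L^n=1$.

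Identify $L^2/L$ and $L^3/L^2$ with $\mathbb C$. For $f,g\in L$ let $\xi(f,g)$ be the class of $fg$. Let $\chi(f)$ be the scalar by which multiplication by $f$ maps $L^2/L$ to $L^3/L^2$. The linear form $\chi$ is nonzero. Computing the class of $fgh$ in two ways gives

$$\chi(f)\,\xi(g,h)=\chi(g)\,\xi(f,h).$$

So $\chi(f)=0$ implies $fL\subset L$. The ring $O=\{f\in V:fL\subset L\}$ is properly contained in $L$, and we have just shown that it has codimension one.

The orders of $O$ are closed under addition, so the one missing order is $-1$. Therefore $O=\mathbb C[x,y]$ with $x=\epsilon^{-2}+\cdots$ and $y=-2\epsilon^{-3}+\cdots$. The square $y^2$ is a combination of $1,x,y,x^2,xy,x^3$. After the usual change of generators,

$$y^2=4x^3-g_2x-g_3 .$$

*Suppose the cubic is singular,* say $y^2=4(x-x_0)^2(x-x_1)$. Put $Q=x-x_0$ and $u=-y/(2Q)$. Then $u^2=x-x_1$, so $Q$ is quadratic in $u$ and $Q\,\mathbb C[u]\subset O$. The module $\tilde B=\mathbb C[u]B_1$ satisfies $Q\tilde B\subset B_1\subset\tilde B$. It is therefore bounded, say $\tilde B=s\,\mathbb C[u]$. Both inclusions are strict because $u\notin O$. So $\dim\tilde B/B_1=1$, and $s$ has order $0$. Now $B_n=B_1^n\subset s^n\mathbb C[u]$, and Lemma 2 applies after rescaling.

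*Suppose the cubic is smooth,* with period lattice $\Lambda$. Define $z=\epsilon+O(\epsilon^2)$ by $dz=dx/y$. Then $x=\wp(z)$ and $y=\wp'(z)$, so $O$ is the ring of elliptic functions with poles only on $\Lambda$. The one-dimensional $O$-module $L/O$ is annihilated by the maximal ideal of a point $-\tau\notin\Lambda$. Hence $L$ consists of elliptic functions which, away from $\Lambda$, have at most a simple pole at $-\tau$.

It follows that $B_1\subset sE_\tau$ with the unit $s=t\sigma(z)/\sigma(z+\tau)$. Thus $B_n\subset s^nE_{n\tau}$. As $B_n$ contains an element with a simple pole, $n\tau\notin\Lambda$. Both sides are then complements of $V_+$, so they are equal. This is (I), and Theorem 3 is proved. ∎

**Corollary.** *If a continuous proper scheme uses the same map $R\neq id$ at every loop number, then for some $z$ it is minimal subtraction in $z$, with or without the constant term.*

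*Proof.* By Steps 1 and 2, $B_1+\mathbb C$ is a bounded ring with an element of order $-1$, hence some $\mathbb C[u]$. As in the proof of Lemma 2, $M_1$ is a maximal ideal of $\mathbb C[u]\times V_+$. After a shift of $u$ it is $u\mathbb C[u]\times V_+$ or $\mathbb C[u]\times\epsilon V_+$. ∎

## 5 A Toy Model

The associator is already visible on words of length two. By (3), $\omega(g,h)$ vanishes on letters. For $X=((x)y)$, $a=g((x))$ and $b=h((y))$, the same equation gives

$$\omega(g,h)(X)=R_X\big[R_{(x)}[a]b+aR_{(y)}[b]-ab\big]-R_{(x)}[a]R_{(y)}[b].$$

Take the iterated integrals of [1] on a one-loop letter $x$, with scale $c$. There $\phi((x))=t=c^{-\epsilon}/\epsilon$, and $\phi(X)=t^2/2$ for $X=((x)x)$. Let the $R_n$ vanish on $V_+$, and put $\psi=R_1[1/\epsilon]$. The forest formula gives

$$\phi_+((x))=t-\psi,\qquad\phi_+(X)=\tfrac12(t-\psi)^2+\tfrac12\big(R_2[\psi^2]-\psi^2\big).$$

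The last bracket is $\omega(\phi,\phi)(X)$. So the associator measures how far renormalization breaks the relation $\phi(X)=\frac12\phi((x))^2$.

For example, let $R_n=\pi[1/\epsilon+\lambda_n]$ with $z=\epsilon$. The bracket is $\lambda_1(2\lambda_2-\lambda_1)$. It is nonzero for a constant shift $\lambda_n=\lambda\ne0$. It vanishes for $\lambda_n=\mu/n$, which belongs to family (III).

## 6 Quantum Field Theories

Theorem 1 and the equivalence of statements 2, 3 and 4 in Theorem 2 use only two facts about words. The coproduct is graded and has the form (2), and the components of $U$ can be contracted one at a time. Both hold in the Hopf algebra of divergent one-particle irreducible graphs [5]. These results therefore apply to Feynman graphs, overlapping divergences included.

Theorem 3 depends only on (9). It lists the schemes with $\Phi=1$ in any theory in which, for all $n$ and $m$, some divergent $n$-loop graph can be inserted into a divergent $m$-loop graph. Vertex corrections ensure this in $\varphi^3_6$, $\varphi^4_4$ and QED.

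The schemes (I)–(III) have local counterterms whenever minimal subtraction does. To see this, let the Laurent coefficients be functions of the external parameters, and extend $R_n$ linearly over these functions. Since $M_n=B_n\times V_+$, Lemma 1 gives $Z_{\phi k}=Z_\phi$ for $k\in G_+$. So $Z_\phi$ can be computed from $(Z_\phi^{\rm MS})^{-1}$ in place of $\phi$. It depends on no parameter on which $Z^{\rm MS}_\phi$ does not.

## 7 Final Remarks

We have removed condition (1) from Kreimer's theorem and identified the associator and braiding which he expected. We add three comments.

- In dimensional regularization the finite renormalizations suffice for the associator, but never for a braiding. An $\mathcal R$-matrix in $\mathcal D_2^+$ would untwist to an invertible element of $\mathcal D_2^+$ intertwining $\Delta_0$ and $\Delta_0^{op}$. For all $g,h$ there would then be $k,l\in G_+$ with $lhl^{-1}kgk^{-1}=gh$. Consider the group of characters with $g(X)\in\epsilon^{-|X|}V_+$. Taking the coefficient of $\epsilon^{-|X|}$ maps it homomorphically onto the group of $\mathbb C$-valued characters and sends $G_+$ to $1$. That group would be abelian, whereas we saw that its centre is trivial.
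- Our associator is a twist of the trivial one. The braided tensor structure is thus the same for all schemes, up to equivalence. We do not obtain from it the link to multiple zeta values hoped for in [1].
- Theorems 1 and 2 need no continuity and allow $R$ to depend on the individual word. The explicit list of Theorem 3 is proved for continuous schemes which depend on the loop number alone.
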